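# Exact scaling of geometry-induced entanglement in mass-imbalanced few-fermion mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A few repelling fermions of two different masses reorder abruptly when their one-dimensional trap is reshaped. Numerical data collapse has suggested that entanglement entropies diverge at this transition as powers of the coupling $g$, with exponents that vary with the mass ratio $\mu$. We prove that the entropies are bounded uniformly in $g$ and derive the scaling law that holds instead. At any simple crossing of two orderings, for any particle numbers and masses, the entropies converge to finite scaling functions in a window of width $g^{-d+o(1)}$. Here $d$ is the number of neighbor exchanges separating the orderings, so $\nu=1/d$. Every positive integer $d$ occurs. The trap geometry does produce unbounded entanglement when $\mu$ grows: we exhibit mixtures whose heavy-particle entropy is bounded in the harmonic trap and in the box, but equals $\frac1{12}\ln\mu+O(1)$ at intermediate shapes.

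## I. Introduction

Entanglement is a sensitive probe of quantum criticality. In spin chains it becomes singular at the transition point as the system grows [1]. It is natural to ask how much of this behavior survives when the number of particles stays small.

Mass-imbalanced mixtures in one dimension offer a test. Strong repulsion separates their components, because different spatial orderings of impenetrable particles have different energies [2]. Pęcak and Sowiński found that the preferred ordering changes when a harmonic trap is deformed into a box. They analyzed the change by finite-size scaling, with $g$ in the role of the size [3]. Włodzyński, Pęcak and Sowiński [4] extended this analysis to the single-particle entropies $\mathcal S_A,\mathcal S_B$ and the inter-component entropy $\mathcal S$. They fitted finite-$g$ data to

$$\mathcal S_A=g^{\alpha/\nu}\,\mathbf S_A\big(g^{1/\nu}(\lambda-\lambda_0)/\lambda_0\big),\tag{1}$$

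where $\lambda$ is the shape parameter, and used the same form with exponents $\beta$ and $\gamma$ for $\mathcal S_B$ and $\mathcal S$. They concluded that the entropies diverge and that the exponents depend on the mass ratio.

Driving through the transition was later described by Landau–Zener-type models [5]. Analytic treatments of strong repulsion rest mainly on spin chains of first order in $1/g$, derived for equal or nearly equal masses [6]. The mass dependence of entanglement has been studied for bosonic impurities and for harmonic interactions [7]. To our knowledge, the asymptotic form of Eq. (1) and its exponents have not been derived. We derive them here, and the outcome corrects both conclusions of Ref. [4].

Section II defines the model and Sec. III describes the transition. Sections IV and V treat the two kinds of entropy, Sec. VI discusses universality, and Sec. VII concludes. The longest proof, that of the gap estimate, is in the supplementary material at the end.

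## II. The system studied

We consider $N_A$ light and $N_B$ heavy fermions, $N=N_A+N_B$, at positions $x_i$ and $X_j$ between hard walls at $\pm L$. In the units of Ref. [4], $m_A=1$, $m_B=\mu\ge1$, and

$$\hat H_g=\sum_i\Big[-\tfrac12\partial_{x_i}^2+V_A(x_i)\Big]+\sum_j\Big[-\tfrac1{2\mu}\partial_{X_j}^2+V_B(X_j)\Big]+g\sum_{i,j}\delta(x_i-X_j).$$

Here $V_\sigma=\frac12m_\sigma f(\lambda,x)x^2$, where $f\in[0,1]$ is even in $x$. We assume that $V_\sigma$ is continuously differentiable in $\lambda$ in the supremum norm. This covers both protocols of Ref. [4], $f_1=(1+\lambda^2)^{-1}$ and $f_2=|x/L_0|^\lambda$ with $L_0>L$.

By antisymmetry, it suffices to work in the convex polytope $D$ where $x_1<\dots<x_{N_A}$ and $X_1<\dots<X_{N_B}$, with Dirichlet conditions on its boundary. In the coordinates $z=(\sqrt2\,x_i,\sqrt{2\mu}\,X_j)$ the energy form is

$$q[\psi]=q_0[\psi]+\int V\psi^2,\qquad q_0[\psi]=\int|\nabla\psi|^2+G\int_{\mathcal P}\psi^2.$$

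Here $V$ is the total trap potential, $G=g\sqrt{2\mu/(1+\mu)}$, and $\mathcal P$ is the union of the *contact planes* $x_i=X_j$. Throughout, $c$ and $C$ are positive constants independent of $g$.

For finite $g\geq0$, the standard Perron–Frobenius argument shows that the ground state $\Psi$ is unique and positive in $D$. It is therefore even under the mirror map, which reflects all positions and reverses the labels.

To bound its energy, take a trial state with the light fermions in the lowest box orbitals of $(0,L)$ and the heavy ones in those of $(-L/\sqrt\mu,0)$. This state has no interaction energy, so for all $g$, $\lambda$ and $\mu$,

$$E\le E_*=\frac{\pi^2(N_A^3+N_B^3)}{2L^2}+\frac{NL^2}{2}.\tag{2}$$

## III. The transition

At $g=\infty$ the contact planes become walls. They cut $D$ into convex cells $D_s$, labeled by orderings such as $s=ABBA$. The Hamiltonian $\hat H_\infty$ is the direct sum of the Dirichlet Hamiltonians of the cells, and

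$$0\le \hat H_g^{-1}-\hat H_\infty^{-1}\le C/g,\tag{3}$$

uniformly over bounded sets of potentials $V\ge0$.

Estimates of this type are known [8], and the proof here is short. Let $\psi=\hat H_\infty^{-1}u$ and $\zeta=\hat H_g^{-1}u-\psi$. On a convex cell $\|\psi\|_{H^2}\le C\|u\|$ [9]. Hence the sum $j$ of the outward normal derivatives on the two sides of $\mathcal P$ satisfies $\|j\|_{L^2(\mathcal P)}\le C\|u\|$. Green's formula gives $q(\zeta,\varphi)=-\int_{\mathcal P}j\varphi$ for every test function $\varphi$. Taking $\varphi=\zeta$ gives $q[\zeta]\le\|j\|^2/G$. Taking $\varphi=\psi$ gives $q(\zeta,\psi)=0$, so $\langle u,\zeta\rangle=q[\zeta]$. This proves Eq. (3).

Let $\varepsilon_s(\lambda)$ be the lowest energy in $D_s$, and let $\bar s$ be the reversed ordering. Let $\phi_s$ be the normalized, nonnegative, even ground state on $D_s\cup D_{\bar s}$. We say that $s$ and $t\ne s,\bar s$ have a *simple crossing* at $\lambda_0$ if, at that point,

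- $\varepsilon_s=\varepsilon_t$, and all orderings other than $s,\bar s,t,\bar t$ lie strictly higher;
- $v=\partial_\lambda(\varepsilon_s-\varepsilon_t)>0$.

Let $d$ be the least number of neighbor exchanges $AB\leftrightarrow BA$ that turn $s$ into $t$ or $\bar t$. Equivalently, $d$ is the least number of contact planes separating $D_s$ from $D_t$ or $D_{\bar t}$.

**Theorem 1.** *At a simple crossing there are points $\lambda_g=\lambda_0+O(1/g)$ with the following properties. For every $\eta>0$ and large $g$, the gap $\Delta_g$ between the two lowest even levels at $\lambda_g$ satisfies*

$$c\,g^{-d}\le\Delta_g\le C_\eta\,g^{-d+\eta}.\tag{4}$$

*Put $\xi=v(\lambda-\lambda_g)/\Delta_g$. Then, uniformly on an interval $I$ around $\lambda_0$,*

$$\big\|\Psi-\sqrt w\,\phi_s-\sqrt{1-w}\,\phi_t\big\|\to0\quad(g\to\infty),\qquad w=\frac12\Big(1-\frac{\xi}{\sqrt{1+\xi^2}}\Big).\tag{5}$$

*Proof.* Choose $I$ so that $\varepsilon_s$ and $\varepsilon_t$ stay separated from the remaining even levels and $\partial_\lambda(\varepsilon_s-\varepsilon_t)\ge v/2$. Any resolvent $R$ obeys $\partial_\lambda R=-R(\partial_\lambda V)R$. By Eq. (3) and contour integration, the projector on the two lowest even levels, and its product with $\hat H_g$, are therefore within $O(1/g)$ of their limits in $C^1(I)$.

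Project $\phi_s$ and $\phi_t$, and orthonormalize them symmetrically. In this basis the Hamiltonian is exactly $\text{const}+a\sigma_z-J\sigma_x$, where

$$a=\tfrac12(\varepsilon_s-\varepsilon_t)+O(1/g),\qquad J=O(1/g)\qquad\text{in }C^1(I).$$

Thus $a$ has a unique zero $\lambda_g=\lambda_0+O(1/g)$. There $J\neq0$ because the ground state is unique, and $J>0$ because it is positive. Hence $\Delta_g=2J(\lambda_g)$.

The mean value theorem gives

$$(a,J)=\tfrac12\Delta_g\big(\tau\xi,\;1+O(|\xi|/g)\big),$$

where $\tau$ lies between positive constants and tends to $1$ for bounded $\xi$. The direction of this vector converges uniformly to that of $(\xi,1)$. Diagonalizing the matrix gives Eq. (5). Equation (4) is proved in the supplementary material. ∎

We next show that simple crossings exist. Take the protocol $f_1$ and write $n=N_B$. Measure lengths in units of $L$ and energies in units of $\pi^2/2L^2$. In each cell,

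$$\hat H_\infty=-\frac1{\pi^2}\sum_i\partial_{x_i}^2-\frac1{\pi^2\mu}\sum_j\partial_{X_j}^2+\frac\kappa n\Big(\sum_jX_j^2+\frac1\mu\sum_ix_i^2\Big),\qquad \kappa=\frac{n\mu L^4}{\pi^2(1+\lambda^2)}.\tag{6}$$

**Proposition 2.** *For all sufficiently large $\mu$, the following pairs have a simple crossing:*

*(a) $s=AB^nA$ and $t=AAB^n$, for any fixed $n\ge1$, with $d=n$;*

*(b) $s=AABA$ and $t=AAAB$, with $d=1$.*

*Proof.* Let $U_s(X)$ be the ground-state energy of the light fermions in the boxes delimited by static heavy particles. A box of length $\ell$ has levels $k^2/\ell^2$. At fixed $\kappa$, as $\mu\to\infty$,

$$\varepsilon_s\to e_s(\kappa)=\min_X\Big[U_s(X)+\frac\kappa n\sum_jX_j^2\Big].$$

For the lower bound, drop the heavy kinetic energy and the light trap. For the upper bound, confine the heavy particles to small fixed disjoint intervals near a minimizer, and the light ones to the remaining boxes.

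Each $\varepsilon_s$ is concave in $\kappa$. The convergence is therefore locally uniform, and it includes first derivatives on intervals where $e_s$ is $C^1$. It suffices to find a simple crossing of the $e_s$.

(a) Here $e_s=2$, attained only at $X_j=0$. Also

$$e_t=\min_{0\le X\le1}\big[5(1+X)^{-2}+\kappa X^2\big],$$

attained with all $X_j=X$. The two energies meet when

$$2(1+X_*)^3=5(1+2X_*),\qquad \kappa_0=\frac{5}{X_*(1+X_*)^3},$$

which gives $X_*\approx0.924$ and $\kappa_0\approx0.76$. Their slopes differ by $X_*^2>0$.

Every other ordering with separated light particles has $U\ge2$. Equality would place a heavy particle at a wall, so its energy exceeds $2$ whenever $\kappa>0$.

It remains to consider $B^kAAB^{n-k}$ with $0<k<n$. Let the light box have length $1+X$. If $X<0$, the energy exceeds $5$. Otherwise every $|X_j|\ge X$, and equality for all $j$ forces $X=1$. Since $X_*<1$, this ordering lies strictly above $e_t$ at $\kappa_0$.

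(b) Up to reflection there are no other orderings. The functions $U_s=5(1+X)^{-2}+(1-X)^{-2}$ and $U_t=14(1+X)^{-2}$ are strictly convex, with $U_t'<U_s'$ and $U_s'(0)<0$. The minimizers therefore satisfy $X_t>X_s>0$, and $\partial_\kappa(e_t-e_s)=X_t^2-X_s^2>0$. The difference $e_t-e_s$ equals $[14-(1+5^{1/3})^3]/4<0$ at $\kappa=0$ and tends to $8$ as $\kappa\to\infty$. ∎

## IV. Single-particle correlations

Let $\mathcal S_\sigma=-\mathrm{Tr}\,\rho_\sigma\ln\rho_\sigma$, where $\rho_\sigma$ is the one-body density matrix normalized to unity. We use two standard facts [10]. The first is the Gibbs inequality

$$-\mathrm{Tr}\,\rho\ln\rho\le\mathrm{Tr}\,\rho\hat K+\ln\mathrm{Tr}\,e^{-\hat K}.\tag{7}$$

The second is that, if $\mathrm{Tr}\,e^{-b\hat K}<\infty$ for all $b>0$, the entropy is uniformly continuous in trace norm on states with bounded $\mathrm{Tr}\,\rho\hat K$.

**Theorem 3.** *For all particle numbers, mass ratios, trap shapes and $g\ge0$,*

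$$\mathcal S_\sigma\le\frac12\ln\frac{4eL^2m_\sigma E}{\pi N_\sigma}\le\frac12\ln\frac{4eL^2m_\sigma E_*}{\pi N_\sigma}.\tag{8}$$

*At a simple crossing, uniformly for bounded $\xi$,*

$$\lim_{g\to\infty}\mathcal S_\sigma(\lambda_g+\xi\Delta_g/v,\;g)=\mathbf S_\sigma(\xi),\tag{9}$$

*where $\mathbf S_\sigma(\xi)$ is the corresponding entropy of $\sqrt w\,\phi_s+\sqrt{1-w}\,\phi_t$ at $\lambda_0$.*

*Proof.* Between the walls,

$$\mathrm{Tr}\,e^{-b\hat p^2}=\sum_{k\ge1}e^{-b(\pi k/2L)^2}\le L/\sqrt{\pi b}.$$

Equation (7) with $b=1/(2\langle\hat p^2\rangle)$ gives $\mathcal S_\sigma\le\frac12\ln(2eL^2\langle\hat p^2\rangle/\pi)$. Every term of the Hamiltonian is nonnegative, so $\langle\hat p^2\rangle\le2m_\sigma E/N_\sigma$. With Eq. (2), this proves Eq. (8). The same energy bound makes the entropy continuous, and Eq. (5) then gives Eq. (9). ∎

Consider the main example of Ref. [4]: $(N_A,N_B)=(3,1)$, $\mu=40/6$, $L=3.5$ and protocol $f_1$. A divergence was reported there at $\lambda_0\approx9.82$. The determinant of the four lowest box orbitals, taken in all four coordinates, vanishes at contact. In it each particle has $\langle\hat p^2\rangle=7.5(\pi/7)^2$ and $\langle x^2\rangle\le L^2/3$. Thus $E\le2.38+19.74f_1$, which is below $2.63$ for $\lambda\ge9$. In this whole range, at every repulsion,

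$$\mathcal S_A\le1.81,\qquad\mathcal S_B\le3.31.$$

For comparison, noninteracting fermions already have $\mathcal S_A=\ln3\approx1.10$.

The bound (8) on $\mathcal S_B$ allows growth with $\mu$. Such growth occurs, and it is caused by the shape of the trap.

**Theorem 4.** *Let $N_A=2$ and $N_B=n\ge2$, use the protocol $f_1$, and let $g\to\infty$ first. As $\mu\to\infty$ at any fixed $\kappa>\kappa_0$,*

$$\mathcal S_B=\tfrac1{12}\ln\mu+O(1).$$

*In the harmonic trap ($\lambda=0$) and in the box ($\kappa=0$), $\mathcal S_B=O(1)$.*

*Proof.* In this proof the constants are also independent of $\mu$. For $\kappa>\kappa_0$, the comparisons in Proposition 2 show that $s=AB^nA$ is the only lowest ordering at large $\mu$. Hence $\Psi\to\phi_s$. By convexity,

$$U_s=(1+X_1)^{-2}+(1-X_n)^{-2}\ge2+2(X_n-X_1).$$

Let $\hat p_{\rm tot}$ be the total momentum of the heavy particles, and let $\hat H_{\rm rel}$ be their relative kinetic energy plus $2(X_n-X_1)$. In the units of Eq. (6), on $D_s$,

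$$\hat H_\infty\ge2+\hat H_{\rm rel}+\frac{\hat p_{\rm tot}^2}{\pi^2\mu n}+\frac\kappa n\sum_jX_j^2.\tag{10}$$

By scaling, $\hat H_{\rm rel}$ has lowest eigenvalue $c_n\mu^{-1/3}$, and its ground state decays exponentially on the scale $\mu^{-1/3}$.

Cut that ground state off smoothly at $X_n-X_1=1/4$. Multiply it by a smooth center-of-mass bump of width $\mu^{-1/4}$ around the origin, and by the normalized light ground state $\chi(x;X)$. Since $\chi$ is real and normalized, its dependence on $X$ adds only $O(1/\mu)$ to the energy. On the support, $U_s\le2+2(X_n-X_1)+C(X_1^2+X_n^2)$. This trial state therefore gives

$$\varepsilon_s\le2+c_n\mu^{-1/3}+C\mu^{-1/2}.$$

Comparison with Eq. (10) shows that the exact ground state satisfies

$$\langle\hat p_{\rm tot}^2\rangle\le C\mu^{1/2},\quad\langle X_j^2\rangle\le C\mu^{-1/2},\quad\langle X_n-X_1\rangle\le C\mu^{-1/3},\quad\langle\hat p_j^2\rangle\le C\mu^{2/3}.$$

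For the upper bound, use Eq. (7) with the oscillator $\hat K=X^2/2\langle X^2\rangle+\hat p^2/2\langle\hat p^2\rangle$. This gives

$$\mathcal S_B\le1+\tfrac12\ln\big(\langle X^2\rangle\langle\hat p^2\rangle\big),\tag{11}$$

which is at most $\frac1{12}\ln\mu+C$.

For the lower bound, let $Y_1,Y_2$ be the positions of two heavy particles in the antisymmetrized state, and let $h$ denote differential entropy. Measuring $Y_2$ prepares an ensemble for particle 1 whose average is $\rho_B$. By Holevo's bound [11], the mutual information of $Y_1$ and $Y_2$ is at most $\mathcal S_B$. Thus

$$\mathcal S_B\ge h(Y_1)-h(Y_1|Y_2)\ge h(Y_1)-h(Y_1-Y_2).$$

The derivative of the density of $Y_1$ equals $2\int\phi_s\sum_j\partial_{X_j}\phi_s$, integrated over the other coordinates, because the terms with $j\ne1$ integrate to zero. By Cauchy–Schwarz, its Fisher information is $\mathcal I\le4\langle\hat p_{\rm tot}^2\rangle$. Stam's inequality $h\ge\frac12\ln(2\pi e/\mathcal I)$ [11] then gives $h(Y_1)\ge-\frac14\ln\mu-C$. Also,

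$$h(Y_1-Y_2)\le\ln\big(2e\langle|Y_1-Y_2|\rangle\big)\le-\tfrac13\ln\mu+C.$$

Hence $\mathcal S_B\ge\frac1{12}\ln\mu-C$.

At $\lambda=0$, Eq. (2) gives $\langle X^2\rangle\langle\hat p^2\rangle\le E_*^2$, so Eq. (11) bounds $\mathcal S_B$.

In the box, confining all heavy particles within $\mu^{-1/3}$ of a wall gives energy at most $5/4+C\mu^{-1/3}$. The light particles therefore share one box in every lowest ordering. If its length is $\ell$, their energy is at least $5/\ell^2\ge\frac54+\frac54(2-\ell)$, and each heavy particle is within $2-\ell$ of a wall. Every ground state thus has $\langle1-|X|\rangle\le C\mu^{-1/3}$ and $\langle\hat p^2\rangle\le C\mu^{2/3}$.

Apply Eq. (7) with $\hat K=\mu^{-2/3}\hat p^2+\mu^{1/3}(1-|X|)$. By the Golden–Thompson inequality, $\mathrm{Tr}\,e^{-\hat K}$ is at most its classical value, which is below $1/\sqrt\pi$. So $\mathcal S_B=O(1)$. ∎

Physically, the light particles squeeze the heavy ones into a cluster of size $\mu^{-1/3}$, while the cluster as a whole spreads over a length $\mu^{-1/4}$. The entropy is the logarithm of the ratio of these lengths.

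## V. Inter-component correlations

Let $\hat\Gamma_A$ be the reduced state of the whole light component, and let $\mathcal S$ be its entropy. Subadditivity and Eq. (8) give

$$\mathcal S\le N_A\mathcal S_A\le\frac{N_A}2\ln\frac{4eL^2E_*}{\pi N_A}.\tag{12}$$

This bound is independent of $g$, $\lambda$ and $\mu$. The continuity argument of Theorem 3 applies with the total light kinetic energy as $\hat K$. So Eq. (9) holds for $\mathcal S$ too, with a scaling function $\mathbf S(\xi)$.

For the crossings of Proposition 2(a), this function has an explicit limit as $\mu\to\infty$. Define three normalized, nonnegative states of the light pair on $x_1<x_2$:

- $\chi_0$ has one particle in the lowest orbital of each of the boxes $(-1,0)$ and $(0,1)$;
- $\chi_+$ is the two-fermion ground state of the box $(-1,X_*)$;
- $\chi_-$ is the mirror image of $\chi_+$.

In each of the three competing cells, convergence of the energy forces the heavy distribution to concentrate at its unique minimizer: $0$, $X_*$ or $-X_*$. It also forces the weight of light excitations, which cost a finite energy, to vanish. The heavy states become mutually orthogonal, and therefore

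$$\hat\Gamma_A\to w\,|\chi_0\rangle\langle\chi_0|+\frac{1-w}{2}\big(|\chi_+\rangle\langle\chi_+|+|\chi_-\rangle\langle\chi_-|\big).$$

By continuity, $\mathbf S(\xi)$ converges uniformly to the entropy of this operator. The limit is the same for every $n$.

The three states are linearly independent: $\chi_+\ne\chi_-$, and only $\chi_0$ is nonzero near $(x_1,x_2)=(-1,1)$. The limiting entropy is strictly concave in $w$ and vanishes at $w=1$. It has slope $+\infty$ at $w=0$, where a third eigenvalue appears. It therefore has exactly one interior maximum, of height at most $\ln3$. An entanglement peak of the kind seen in Ref. [4] thus survives at infinite repulsion, with finite height.

## VI. Universality of the phenomenon

The entropies carry no power of $g$ as a prefactor, and the transition has width $\Delta_g/v=g^{-d+o(1)}$. In the notation of Eq. (1), every simple crossing has

$$\alpha=\beta=\gamma=0,\qquad\nu=1/d.$$

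The mass ratio and the protocol affect these exponents only by deciding which orderings compete. Exponents that drift continuously with $\mu$ can only be effective finite-$g$ values. The scaling variable should also be centered at $\lambda_g$, since for $d\ge2$ the shift $\lambda_g-\lambda_0$ may exceed the width.

For four particles the possibilities are as follows, up to reflection.

| $(N_A,N_B)$ | Competing orderings | $\nu$ |
|---|---|---|
| $(3,1)$ or $(1,3)$ | the only two orderings | $1$ |
| $(2,2)$ | any two of $ABBA$, $BAAB$, $AABB$ | $1/2$ |
| $(2,2)$ | $ABAB$ and any other | $1$ |

By Proposition 2(a), all values $\nu=1,\frac12,\frac13,\dots$ are realized.

The susceptibility of Ref. [3], the $\lambda$-derivative of the second moment of the magnetization, does diverge whenever that moment differs between $\phi_s$ and $\phi_t$. Equation (5) and the mean value theorem bound its peak below by $c/\Delta_g$. The even gap is at least $c\Delta_g$ throughout $I$, so first-order perturbation theory bounds it above by $C/\Delta_g$. The peak therefore grows as $g^{d+o(1)}$.

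## VII. Conclusions

Infinite repulsion does not make the entanglement of a trapped few-fermion mixture diverge. At a simple crossing, the entropies approach finite scaling functions, and the width of the transition is fixed by counting particle exchanges. Unbounded geometry-induced entanglement arises instead from a growing mass ratio.

The bounds (8) and (12) are unconditional. The scaling law holds at every simple crossing. We have proved that such crossings exist at large $\mu$, but have not verified simplicity at the particular value $\mu=40/6$. It also remains open whether the factor $g^\eta$ in Eq. (4) can be removed for all $d$.

## Supplementary material: proof of Eq. (4)

Each pair exchange costs a factor $1/g$, which gives the lower bound. For the upper bound we must show that collisions of many particles provide no shortcut. We use Agmon's method [12], with a metric supplied by Hardy inequalities. The use of Vandermonde factors in fermionic Hardy inequalities follows Ref. [13].

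Set $\lambda=\lambda_g$, and let $\Psi_1$ be the first excited even state. The two-level matrix of Sec. III shows that, in $L^2$,

$$\Psi\to(\phi_s+\phi_t)/\sqrt2,\qquad\Psi_1\to(\phi_s-\phi_t)/\sqrt2.\tag{S1}$$

For Lipschitz $u$ we have the ground-state identity

$$q[u\Psi]-E\|u\Psi\|^2=\int|\nabla u|^2\Psi^2.\tag{S2}$$

### 1. The lower bound

Replacing $t$ by $\bar t$ if necessary, choose a segment from $D_s$ to $D_t$ that crosses exactly $d$ contact planes, one at a time. By Eq. (S1) and Harnack's inequality, $\Psi\ge c$ on compact subsets of the two end cells.

Around each crossing take a small fixed cylinder in $D$ that meets no other plane, with normal coordinate $|y|<l$. Let $\varphi_\perp$ be the Dirichlet ground state of its cross-section, with maximum $1$. Let $k^2$ be its eigenvalue plus $\max V$. With $y_-=\max(-y,0)$, put

$$b(y)=G^{-1}\sinh k(l-y)+k^{-1}\sinh(kl)\sinh(ky_-).$$

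The operator $-\nabla^2+G\delta(y)+\max V$ annihilates $\varphi_\perp b$, and $\Psi$ is a nonnegative supersolution. Moreover $b(l)=0$ and $b(-l)\le C$. If $\Psi\ge m$ on the cap $y=-l$, the maximum principle gives

$$\Psi\ge c\,m\,(y_-+1/g)$$

in the cylinder of half the size.

Apply this estimate successively from both ends, using Harnack's inequality inside the cells. In a thin fixed tube $T$ around the segment we obtain

$$\Psi\ge c\,g^{-d/2}\quad(d\text{ even}),\qquad\Psi\ge c\,g^{-(d-1)/2}\big(|y|+1/g\big)\quad(d\text{ odd}),$$

where $y$ now refers to the middle plane. In both cases $\int\Psi^{-2}\le Cg^d$ along every translate of the segment in $T$.

By Eq. (S1), $u=\Psi_1/\Psi$ tends to $+1$ and $-1$ in $L^2$ near the two ends. Apply Cauchy–Schwarz along each translate and average over translates:

$$c\le Cg^d\int_T|\nabla u|^2\Psi^2\le Cg^d\Delta_g.$$

The last step is Picone's inequality, obtained by testing the equation for $\Psi$ with $\Psi_1^2/(\Psi+\epsilon)$ and letting $\epsilon\to0$. This proves the lower bound.

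### 2. A Hardy inequality for every collision

Call any intersection $F$ of one or more contact planes in $\mathbb R^N$ a *flat*. Let $k_F$ be the number of contact planes containing it, and put $r_F=\mathrm{dist}(z,F)+N/G$. We claim that for $\psi\in H_0^1(D)$,

$$q_0[\psi]\ge\frac{k_F^2}{4}\int\frac{\psi^2}{r_F^2}.\tag{S3}$$

A flat partitions the particles into coinciding clusters. If a cluster contains $n_A$ light and $n_B$ heavy particles, then $k_F=\sum n_An_B$, summed over clusters.

Suppose first that no cluster contains two identical particles. The $k_F$ planes are then orthogonal, with normal coordinates $y_i$. The positive solution $(|y|+1/G)^{1/2}$ yields the one-dimensional inequality

$$\int\psi'^2+G\psi(0)^2\ge\frac14\int\frac{\psi^2}{(|y|+1/G)^2}.$$

Sum this over the $y_i$. Cauchy–Schwarz gives $\sum_i(|y_i|+1/G)^{-2}\ge k_F^2/r_F^2$, which proves Eq. (S3) in this case.

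Otherwise, let $\Pi$ be the product of the coordinate differences of identical particles within each cluster, signed to be positive in $D$. It is a homogeneous harmonic polynomial on $F^\perp$. Put $r=\mathrm{dist}(z,F)$ and $b=\deg\Pi+\frac12\mathrm{codim}F-1$. Then

$$-\nabla^2(\Pi r^{-b})=b^2r^{-2}\,\Pi r^{-b}\quad\text{in }D.$$

This positive solution gives $\int|\nabla\psi|^2\ge b^2\int\psi^2/r^2$. Counting degrees and dimensions,

$$2b-k_F=\sum_{\rm clusters}\big(n_A^2+n_B^2-n_An_B-1\big)-2.$$

Every summand is nonnegative, and a cluster with two identical particles contributes at least $2$. Hence $2b\ge k_F$, and Eq. (S3) follows.

### 3. Combining the inequalities

Choose a small closed ball inside each of $D_s,D_{\bar s},D_t,D_{\bar t}$, respecting the mirror symmetry. Call their unions $K_s$ and $K_t$, let $K=K_s\cup K_t$, and set

$$Q[\psi]=q[\psi]-E\|\psi\|^2+\int_K\psi^2.$$

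The added term strictly raises the lowest level of $\hat H_\infty$. By Eq. (3), $Q[\psi]\ge c\|\psi\|^2$ for large $g$. Since also $Q[\psi]\ge q_0[\psi]-E\|\psi\|^2$, we get $Q\ge c\,q_0$.

Let $r_0=\min_Pr_P$, where $P$ runs over the contact planes. Equation (S3) for single planes gives

$$Q[\psi]\ge c\int\psi^2/r_0^2.\tag{S4}$$

For a large constant $M\ge N^2$, define

$$R_F=\min\Big(1,\min_{P\not\supset F}r_P\Big),\qquad \Omega_F=\{R_F\ge M^2r_F\},\qquad W=\max_F\frac{k_F^2}{4r_F^2}\mathbf 1_{\Omega_F}.$$

Let $\theta_F$ increase from $0$ to $\pi/2$, linearly in $\ln(R_F/r_F)$, as $R_F/r_F$ goes from $M$ to $M^2$, and be constant outside this range. Order the flats by nondecreasing $k_F$, and put

$$J_F=\sin\theta_F\prod_{F'\prec F}\cos\theta_{F'},\qquad J_0=\prod_F\cos\theta_F.$$

The squares of these functions sum to $1$. Their squared gradients sum to at most $C/(r_0\ln M)^2$, with $C$ independent of $M$.

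Where $J_0\ne0$, we have $W=0$. Where $J_F\neq0$, we have $r_F<1/M$ and $W\le k_F^2/4r_F^2$. Indeed, such a point lies in no $\Omega_{F'}$ with $F'\prec F$. For $F'\succ F$, some plane contains $F'$ but not $F$, so $r_{F'}\ge R_F>Mr_F$, while $k_{F'}\le M$.

Now use the localization identity

$$Q[\psi]=\sum_JQ[J\psi]-\int\sum_J|\nabla J|^2\psi^2.$$

Apply Eq. (S3) to each $J_F\psi$, and use $Q[J_0\psi]\ge0$. This gives

$$Q[\psi]\ge\Big(1-\frac{4E_*}{M^2}\Big)\int W\psi^2-\frac{C}{(\ln M)^2}\int\frac{\psi^2}{r_0^2}.$$

Fix $\eta\in(0,1)$. Add $1-\eta$ times this inequality to $\eta$ times Eq. (S4), and take $M$ large. We obtain

$$Q[\psi]\ge\int\omega^2\psi^2,\qquad\omega=\max\big\{(1-\eta)\sqrt W,\;c_\eta/r_0\big\},\tag{S5}$$

with $c_\eta>0$. From now on constants may depend on $\eta$.

### 4. The length of a tunneling path

Let $\Lambda$ be the infimum of $\int\omega\,|dz|$ over paths from $K_s$ to $K_t$. We claim that

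$$\Lambda\ge(1-\eta)\,d\ln g-C\ln\ln g.\tag{S6}$$

It suffices to consider paths of $\omega$-length at most $d\ln g$. Such a path meets $d$ distinct contact planes, at points $z_1,\dots,z_d$.

Fix $l_*\le1$ smaller than the distance from $K$ to all contact planes. List $N/G$, $l_*$, and those numbers $|z_i-z_{i'}|$ and $\mathrm{dist}(z_i,P)$ that lie between them, as

$$N/G=l_0<l_1<\dots<l_m=l_*.$$

The number $m$ is bounded independently of $g$.

Consider an index $j$ with $l_{j+1}/l_j>(\ln g)^2$. The points $z_i$ split into groups of diameter at most $l_j$, separated by at least $l_{j+1}$. Take a group of $k$ points and a member $z_*$. Let $F$ be the intersection of all contact planes within $l_j$ of $z_*$. Then:

- $k_F\ge k$;
- $r_F(z_*)\le Cl_j$, since the planes form a fixed finite family of linear subspaces;
- every plane not containing $F$ is at least $l_{j+1}$ away from $z_*$.

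For large $g$ the shell

$$2l_j<|z-z_*|<l_{j+1}/(4M^2)$$

therefore lies in $\Omega_F$. In this shell, $\omega\ge(1-\eta)k/(2r_F)$.

The path traverses the shell twice, once before reaching $z_*$ and once after. Each traversal has Euclidean length at least $c\,l_{j+1}$. Since $\omega\ge c_\eta/r_F$ and the total $\omega$-length is at most $d\ln g$, the function $r_F$ must reach $c\,l_{j+1}/\ln g$ on each traversal. It is at most $Cl_j$ at the inner end, and it is $1$-Lipschitz. The two traversals together thus cost at least

$$(1-\eta)\,k\,\ln\frac{c\,l_{j+1}}{l_j\ln g}.$$

All these shells are disjoint. For equal $j$ this follows from the separation of the groups. For $j<j'$, the two centers are either within $l_{j'}$ or at least $l_{j'+1}$ apart. The smaller shell then lies inside the hole of the larger one, or entirely outside it.

We may therefore add the costs. For each $j$ the group sizes sum to $d$, and each omitted index has $\ln(l_{j+1}/l_j)\le2\ln\ln g$. Since $\sum_j\ln(l_{j+1}/l_j)=\ln g+O(1)$, Eq. (S6) follows.

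### 5. The upper bound

Let $\varrho_s$ and $\varrho_t$ be the $\omega$-distances to $K_s$ and $K_t$, and let $\varrho=\min(\varrho_s,\varrho_t)$. At fixed $g$, the function $\omega$ is bounded, upper semicontinuous and even. These distances are therefore even and Lipschitz, with gradients at most $\omega$.

Apply Eqs. (S2) and (S5) to $\psi=e^{(1-\eta)\varrho}\Psi$. Since $\varrho=0$ on $K$,

$$\int\omega^2\psi^2\le Q[\psi]\le(1-\eta)^2\int\omega^2\psi^2+1.$$

Hence $\int\omega^2\psi^2\le1/\eta$.

Let $u$ be $\varrho_t-\varrho_s$ truncated to $[-1,1]$. It is even, and equals $1$ on $K_s$ and $-1$ on $K_t$. By Eq. (S1), its variance in the distribution $\Psi^2$ is bounded below. Its gradient is at most $2\omega$ and vanishes unless $2\varrho\ge\Lambda-1$.

The even trial state $(u-\langle u\rangle)\Psi$ is orthogonal to $\Psi$. Equations (S2) and (S6) give

$$\Delta_g\le C\int|\nabla u|^2\Psi^2\le Ce^{-(1-\eta)\Lambda}\le C\,g^{-(1-\eta)^2d}(\ln g)^C.$$

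Since $\eta$ is arbitrary, this completes the proof of Eq. (4). ∎

## References

1. A. Osterloh, L. Amico, G. Falci, and R. Fazio, Nature **416**, 608 (2002); G. Vidal, J. I. Latorre, E. Rico, and A. Kitaev, Phys. Rev. Lett. **90**, 227902 (2003).
2. N. J. S. Loft *et al.*, Eur. Phys. J. D **69**, 65 (2015); D. Pęcak, M. Gajda, and T. Sowiński, New J. Phys. **18**, 013030 (2016); A. S. Dehkharghani, A. G. Volosniev, and N. T. Zinner, J. Phys. B **49**, 085301 (2016).
3. D. Pęcak and T. Sowiński, Phys. Rev. A **94**, 042118 (2016).
4. D. Włodzyński, D. Pęcak, and T. Sowiński, *Geometry-induced entanglement in a mass-imbalanced few-fermion system*, arXiv:1909.08949.
5. D. Włodzyński and T. Sowiński, *Few strongly interacting fermions of different mass driven in the vicinity of a critical point*, arXiv:2103.01798.
6. A. G. Volosniev *et al.*, Nat. Commun. **5**, 5300 (2014); F. Deuretzbacher *et al.*, Phys. Rev. A **90**, 013611 (2014); A. G. Volosniev, Few-Body Syst. **58**, 54 (2017).
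7. M. A. García-March, A. S. Dehkharghani, and N. T. Zinner, arXiv:1512.03367; P. A. Bouvrie *et al.*, arXiv:1408.6990.
8. J. Brasche and M. Demuth, J. Funct. Anal. **219**, 34 (2005).
9. P. Grisvard, *Elliptic Problems in Nonsmooth Domains* (Pitman, 1985), Ch. 3.
10. A. Wehrl, Rev. Mod. Phys. **50**, 221 (1978); J. Eisert, C. Simon, and M. B. Plenio, J. Phys. A **35**, 3911 (2002); A. Winter, Commun. Math. Phys. **347**, 291 (2016).
11. A. S. Holevo, Probl. Inf. Transm. **9**, 177 (1973); A. J. Stam, Inf. Control **2**, 101 (1959).
12. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982); B. Simon, Ann. Math. **120**, 89 (1984).
13. M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, A. Laptev, and J. Tidblom, J. London Math. Soc. **77**, 99 (2008).
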